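\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\bw}{\mathrm{bw}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\rk}{\mathrm{rank}}
\newcommand{\iv}[2]{\langle #1,#2\rangle}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}

\title{Parameterized Approximation of Bandwidth:\\ Beating Saxe's Exponent on All Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has bandwidth at most $b$ if its $n$ vertices can be ordered so that
adjacent vertices are at most $b$ positions apart. The dynamic programming
algorithm of Saxe from 1980 decides this in time $2^{O(b)}n^{b+1}$. We give a
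deterministic algorithm that, for any graph and any $t\le b$, either concludes
that the bandwidth exceeds $b$ or finds an ordering of bandwidth $2^{O(t)}b$, in
time $b^{O(bt)}\,n^{1+O(b/t^2)}$. This has two main consequences.

First, for every $\varepsilon>0$ bandwidth has a constant factor approximation
whose running time depends on $n$ only as $n^{2+\varepsilon b}$. Second, an
ordering of bandwidth $2^{O(\sqrt b)}$ can be found in time
$2^{O(b^{3/2}\log b)}n^{1+\varepsilon}$. The best published guarantees in
fixed-parameter time were doubly exponential in $b$ on general graphs
[Chudnovsky, Lokshtanov and Nevo, 2026] and $b^{O(b)}$ on trees [Dregi and
Lokshtanov, 2014]. Both consequences also hold for directed bandwidth.
\end{abstract}

\section{Introduction}

A \emph{layout} of an $n$-vertex graph $G$ numbers its vertices from $1$ to $n$.
The bandwidth of the layout is the largest difference between the numbers of two
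adjacent vertices, and $\bw(G)$ is the least bandwidth of a layout. The
\textsc{Bandwidth} problem asks whether $\bw(G)\le b$ for a given integer $b$. In
the language of matrices, it asks for a simultaneous permutation of the rows and
columns of a symmetric matrix that moves all non-zero entries close to the
diagonal, after which elimination is cheap.

The problem is \textsf{NP}-complete~\cite{Pap}, and on caterpillars it is
\textsf{NP}-hard to approximate within any constant~\cite{DFU}. Polylogarithmic
ratios are achievable in randomized polynomial time~\cite{Feige,DV}, but they say
little when $b$ is much smaller than $n$. In that range the classical tool is the
$2^{O(b)}n^{b+1}$ time algorithm of Saxe~\cite{Saxe}, whose exponent was lowered to
$b$ by Gurari and Sudborough~\cite{GS}.

Dregi and Lokshtanov~\cite{DL} asked how far this can be improved. They reduced
$k$-\textsc{Clique} to \textsc{Bandwidth} with $b=O(k)$, so an exact algorithm with
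exponent $o(b)$ would find cliques with exponent $o(k)$. They also showed that a
tree of bandwidth $b$ can be given a layout of bandwidth $b^{O(b)}$ in polynomial
time, and asked for a parameterized approximation on general graphs. Chudnovsky,
Lokshtanov and Nevo~\cite{CLN} recently found one. In time $2^{O(9^b)}n^{O(1)}$ it
either concludes that $\bw(G)\ge b$ or outputs a layout of bandwidth at most
$(10^{85}b^{28})^{4^b}$. So one could either pay the full exponent or accept a
doubly exponential loss. We give a trade-off between time and accuracy that covers
the whole range in between and greatly improves its fast end.

Our result holds for \emph{mixed} graphs. In a mixed graph some of the edges are
oriented, without forming a directed cycle, and a layout must place the tail of
each oriented edge before its head. With no oriented edges this is
\textsc{Bandwidth}, and with all edges oriented it is \textsc{Directed
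Bandwidth}~\cite{GGJK}.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given a mixed graph $G$ on $n$ vertices
and integers $b\ge2$ and $1\le t\le b$, runs in time
$b^{O(bt)}\,n^{1+O(b/t^2)}$ and either correctly concludes that $\bw(G)>b$ or
returns a layout of bandwidth at most $2^{O(t)}b$.
\end{theorem}

All hidden constants are absolute. Taking $t$ to be a large constant, we can
shrink Saxe's exponent by any constant factor and lose only a constant factor in
the bandwidth.

\begin{corollary}\label{cor:const}
For every $0<\varepsilon\le1$, in time $b^{O(b/\sqrt\varepsilon)}2^{O(1/\varepsilon^2)}\,
n^{2+\varepsilon b}$ one can conclude that $\bw(G)>b$ or find a layout of bandwidth
at most $2^{O(1/\sqrt\varepsilon)}b$.
\end{corollary}

Taking $t$ of order $\sqrt b$ removes $b$ from the exponent altogether.

\begin{corollary}\label{cor:fpt}
For every fixed $\varepsilon>0$, in time $2^{O(b^{3/2}\log b)}\,n^{1+\varepsilon}$
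one can conclude that $\bw(G)>b$ or find a layout of bandwidth at most
$2^{O(\sqrt b)}$.
\end{corollary}

Compared with~\cite{CLN}, the bandwidth of the output drops from doubly
exponential to subexponential, the dependence of the running time on $b$ drops by
an exponential, and the dependence on $n$ is almost linear. The guarantee is also
better than the one given for trees in~\cite{DL}.

The algorithms of~\cite{DL,CLN} search for obstructions to small bandwidth. Ours
does not, and it returns no obstruction when it rejects. It instead assembles a
layout from layouts of overlapping parts of the graph, which were computed
independently of each other. The main work is to choose the parts so that they can
be described with few bits and so that the losses from assembling them stay small.

\smallskip\noindent
{\bf Related Work.}
The parameterized hardness of \textsc{Bandwidth} goes back to Bodlaender, Fellows
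and Hallett~\cite{BFH}. The problem is now known to be
\textsf{XNLP}-complete~\cite{BGNS}, and so is \textsc{Directed
Bandwidth}~\cite{BM}. We know of no published parameterized approximation for the
latter. The lower bound of~\cite{DL} was stated under the Exponential Time
Hypothesis, whose refutation has since been announced~\cite{Ant,OAI}. The reduction
from \textsc{Clique} is unaffected. Trade-offs between accuracy and running times
exponential in $n$ appear in~\cite{CKPW,FGK}.

Several of our ingredients are known. The left-to-right dynamic program is modeled
on Saxe's~\cite{Saxe}. Arrangements into buckets are standard~\cite{FT,FGK}. A path
that passes over a part of a layout takes room away from that part, and this
observation underlies the lower bounds of Chung and Seymour~\cite{CS} and
of~\cite{DL}. Finally, we use that Lipschitz and order constraints survive taking
pointwise maxima, as in McShane's extension theorem~\cite{McS} and in the theory of
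max-closed constraints~\cite{JC}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a mixed graph with vertex set $V$, and its oriented edges are
called \emph{arcs}. Paths, distances and components ignore orientations. The
\emph{boundary} $\partial D$ of a set $D\subseteq V$ is the set of vertices of $D$
that have a neighbor outside $D$. Intervals of positions consist of integers, and
the length of $[x,y]$ is $y-x$.

\subsubsection*{Arrangements and Bandwidth}

An \emph{arrangement} of $D\subseteq V$ is a function $\varphi:D\to\mathbb Z$ with
$\varphi(u)\le\varphi(v)$ for every arc $u\to v$ of $G[D]$. We write
$D=\dom(\varphi)$. The \emph{cost} of $\varphi$ is the least positive integer
$\lambda$ such that $|\varphi(u)-\varphi(v)|\le\lambda$ for every edge $uv$ of
$G[D]$ and no value is taken more than $\lambda b$ times.

\begin{proposition}[Folklore]\label{prop:bucket}
If $\bw(G)\le b$, then $V$ has an arrangement of cost $1$ with values in $[0,n-1]$.
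An arrangement of $V$ of cost $\lambda$ yields a layout of bandwidth at most
$2\lambda^2b$.
\end{proposition}

\begin{proof}
Given a layout $\alpha$ of bandwidth at most $b$, take
$\lfloor(\alpha-1)/b\rfloor$. Conversely, sort the vertices by value and break ties
by a topological order of the arcs. Each edge then lies within $\lambda+1$
consecutive groups of at most $\lambda b$ vertices.
\end{proof}

\subsubsection*{Standing Assumptions}

Until Section~\ref{sec:cons} we assume that $G$ is connected, that $t$ is a power
of two and that $\bw(G)\le b$. We fix an arrangement $f:V\to[0,n-1]$ of cost $1$.
It is used only in the analysis. For an interval $J$ we write $V(J)=f^{-1}(J)$.
Note that $f$ maps connected sets onto intervals, and that a ball of radius $\ell$
has at most $(2\ell+1)b$ vertices. We set
\[
s=\lceil b/t\rceil,\qquad H=t^2,\qquad q=\max\{10^4,\lceil n^{1/H}\rceil\},\qquad
r_k=20q^k,\qquad \Delta_k=1000\,b\,r_k .
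\]
The integers $k\in[0,H]$ are called \emph{levels}. We have $st\le2b$. If $J$ has
length at most $800r_k$, then every component of $G[V(J)]$ has diameter at most
$\Delta_k$.

\section{Decomposing and Gluing Arrangements}

\subsection{A Gentle Introduction to the Decomposition}

Saxe's algorithm sweeps a layout from left to right and remembers the roughly $b$
vertices at the current position. Think of the name of a vertex as $H$ digits in
base about $q$, where successive digits locate the vertex in the graph at
successively finer scales. Saxe's algorithm remembers $bH$ digits. We will remember
one full name and only $O(b)$ further digits, which gives about
$nq^{O(b)}=n^{1+O(b/t^2)}$ states.

To forget digits we need to combine arrangements that agree only roughly. Suppose
that we have arranged a part of the graph in a way that is close to $f$. We bend
this arrangement, pushing the middle of the part to the right of $f$ and its
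boundary to the left of $f$. We call the result a patch. If the middles of several
patches cover the graph, then we can take their pointwise maximum. No patch attains
the maximum on its own boundary, so no edge is torn. Bending doubles the cost, and
the costs of patches that occupy the same position add up.

We can thus afford $O(t)$ nested rounds of gluing, so each round must make real
progress. There are two kinds of progress. One is to descend $t$ levels in scale.
The other is to pass to a part over which $s$ other components run, since such a
part has $s$ fewer vertices per position. Each kind can occur only $t$ times.

In one round we go down through at most $t$ levels, and near any position we
follow the components that have not yet been handed over to a patch. A component
costs one digit for each level during which we follow it. If about $js$ components
run across the position, then we hand all of them over within $t/2^j$ levels. The
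number of digits is then about $\sum_j js\cdot t/2^j=O(b)$. There may be about
$2^j$ such handovers near one position, but each of them makes $j$ units of
progress, and the costs form a geometric series.

One difficulty remains. Many components may end close to a position without
crossing it. These are the hairs. We hand them over at once, except for the $s$
that reach farthest. Their patches are bent further, so that they occupy only
positions that the hairs do cross. This keeps the costs of hairs from different
levels from piling up.

\subsection{Tools}

For each level $k$ fix a maximal set $N_k\subseteq V$ whose members are at pairwise
distance at least $q^k$. Thus $N_0=V$. Let $\pi_k(v)$ be the point of $N_k$ nearest
to $v$, with ties broken by a fixed order of $N_k$. The distance from $v$ to
$\pi_k(v)$ is at most $q^k-1$. Each fiber of $\pi_k$ is connected, because a
shortest path from $v$ to $\pi_k(v)$ stays in the fiber.

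\begin{lemma}\label{lem:net}
We have $|N_k|\le1+2n/q^k$. For $\ell\ge1$, if $J$ has length at most $\ell q^k$,
then $V(J)$ contains $O(b\ell)$ points of $N_k$. The same holds for a ball of
radius $\ell q^k$.
\end{lemma}

\begin{proof}
We may assume $|N_k|\ge2$. The balls of radius $\lfloor(q^k-1)/2\rfloor$ around the
points of $N_k$ are disjoint, and each has at least $q^k/2$ vertices as $G$ is
connected. Those centered in $V(J)$ lie in $V(J')$ for an interval $J'$ of length
at most $(\ell+1)q^k$, and $|V(J')|=O(b\ell q^k)$. Finally, $f$ maps a ball of
radius $\ell q^k$ into an interval of length at most $2\ell q^k$.
\end{proof}

For $X\subseteq V$, a component $K$ of $G[X\cap V(J)]$ \emph{crosses} $J$ if
$f(K)=J$. Let $\sigma_X(J)$ be the number of such components. Clearly
$\sigma_X(J)\le b$.

\begin{lemma}\label{lem:cross}
Let $J'\subseteq J$. At most $\sigma_X(J')$ components $K$ of $G[X\cap V(J)]$
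satisfy $f(K)\supseteq J'$. In particular $\sigma_X(J)\le\sigma_X(J')$.
\end{lemma}

\begin{proof}
In such a component $K$, take a shortest path among those joining a vertex of value
$\min J'$ to a vertex of value $\max J'$. It lies in $V(J')$. The component of
$G[X\cap V(J')]$ containing it crosses $J'$ and is contained in $K$.
\end{proof}

\subsection{Pieces and Patches}

\subsubsection*{Frames and Pieces}

A \emph{frame} consists of a level $k$, a multiple $z$ of $r_k$, and one of three
types. When $k$ and $z$ are understood, we write $\iv\alpha\beta$ for
$[z+\alpha r_k,z+\beta r_k]$, and we call $[z,z+r_k-1]$ the \emph{cell}. A frame has
a \emph{window}, a \emph{span} and a real \emph{shift function} $\delta$, as
follows.

\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Type & Window & Span & Value of $\delta(y)$\\
\hline
plain & $\iv{-10}{10}$ & $\iv{-20}{20}$ & $-2$ if $|y|\ge8$;\quad $1$ if $|y|\le2$\\
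left & $\iv{-200}{200}$ & $\iv{-300}{-2}$ &
 $-40$ if $y\le-198$;\quad $1$ if $-61\le y\le-39$;\quad $-34$ if $y\ge31$\\
right & $\iv{-200}{200}$ & $\iv{2}{300}$ &
 $36$ if $y\le-31$;\quad $1$ if $39\le y\le61$;\quad $-40$ if $y\ge198$\\
\hline
\end{tabular}
\end{center}

Between the listed ranges $\delta$ is interpolated linearly, so all its slopes lie
between $-\frac12$ and $\frac12$. The \emph{bend} of the frame is the increasing
function $\theta(z+yr_k)=z+(y+\delta(y))r_k$. The \emph{margin} of the frame is
$r_k$ if it is plain and $39r_k$ otherwise.

\begin{definition}
A \emph{piece} is a frame with window $I$ together with a non-empty union $X$ of
components of $G[V(I)]$. For a left piece we require $\max f(X)\le z+30r_k$, and
for a right piece $\min f(X)\ge z-30r_k$. The \emph{core} is the set of $v\in X$
such that $f(v)$ is in the cell (plain), $f(v)\ge z-60r_k$ (left), or
$f(v)\le z+60r_k$ (right). The \emph{width} of the piece is
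$w=\max_x|X\cap f^{-1}(x)|$, and its \emph{rank} is
$\lceil k/t\rceil+\lceil w/s\rceil$.
\end{definition}

\subsubsection*{Tasks and Patches}

Pieces depend on $f$. The algorithm works with coarse versions of them.

\begin{definition}
A \emph{task} is a frame of level $k$ with window $I$, a set $A\subseteq N_k$ of
\emph{anchors}, and a function $p$ from $A$ to the multiples of $q^k$ in $I$. Put
$U=\pi_k^{-1}(A)$ and $g=p\circ\pi_k$ on $U$. Let $I_j$ be $I$ shortened by $jq^k$
at both ends, and let $U_j=\{v\in U:g(v)\in I_j\}$. A \emph{solution} of the task is
an arrangement $\psi$ of a set $D$ such that
\[
U_{10}\subseteq D\subseteq U_6,\qquad |\partial D|\le2b,\qquad
|\psi-g|\le3q^k\text{ on }D .
\]
Its \emph{patch} is $\varphi=\lfloor\theta\circ\psi\rfloor$. The patch inherits the
level and the span of the frame.
\end{definition}

The slopes of $\theta$ lie between $\frac12$ and $\frac32$. Hence
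$\lfloor\theta\rfloor$ is non-decreasing, $2$-Lipschitz and at most two-to-one on
$\mathbb Z$. So a patch is an arrangement, and its cost is at most twice that of
the solution.

For a piece with vertex set $X$ put $X_j=X\cap V(I_j)$. The \emph{task of the
piece} has the same frame, $A=\pi_k(X_2)$ and $p(a)=q^k\lfloor f(a)/q^k\rfloor$.

\begin{lemma}\label{lem:task}
The task of a piece has $O(b)$ anchors and satisfies $X_2\subseteq U\subseteq X$ and
$|g-f|\le2(q^k-1)$ on $U$. Consequently
$X_{12}\subseteq U_{10}\subseteq X_8\subseteq U_6\subseteq X_4$.
\end{lemma}

\begin{proof}
Every vertex of $U$ is joined to $X_2$ by a path of length less than $2q^k$. This
path stays in $V(I)$ and hence in $X$. Passing from $v$ to $\pi_k(v)$ changes $f$
by at most $q^k-1$, and so does rounding. Lemma~\ref{lem:net} bounds the number of
anchors.
\end{proof}

The next lemma applies to \emph{every} solution, however it was found.

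\begin{lemma}\label{lem:patch}
Let $\varphi$ be the patch of a solution of the task of a piece. Let $k$ be its
level, $\mu$ its margin and $D=\dom(\varphi)$.
\begin{enumerate}[(I)]
\item The core is contained in $D$, and $D\subseteq X$. All values of $\varphi$ lie
in the span, and $|\varphi-f|\le41r_k$ on $D$.
\item If $v\in\partial D$, then $\varphi(v)<f(v)-\mu$ and the span contains
$[f(v)-\mu,f(v)+\mu]$.
\item If $v$ is in the core, then $|\varphi(v)-f(v)|\le38r_k$. If in addition the
piece is plain or $|f(v)-z|\ge40r_k$, then $\varphi(v)\ge f(v)$ and $f(v)$ lies in
the span.
\end{enumerate}
\end{lemma}

\begin{proof}
Measure positions from $z$ in units of $r_k$. By Lemma~\ref{lem:task} we have
$X_{12}\subseteq D\subseteq X$ and $|\psi-f|\le\frac14$. Rounding costs less than
$\frac1{20}$, so $\varphi$ differs from $f+\delta(\psi)$ by less than $\frac12$.

The core lies in $X_{12}$, and $|\delta|\le40$. For the three types, $\psi$ takes
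values in $(-11,11)$, $(-201,31)$ and $(-31,201)$. The bends map these ranges to
$(-13,9)$, $(-241,-3)$ and $(5,161)$. This proves (I).

All neighbors of a vertex of $X_{13}$ are in $X_{12}$. So if $v\in\partial D$, then
$f(v)$ is less than one unit from an end of the window. For a plain piece this
gives $9<|f(v)|\le10$ and $\delta(\psi(v))=-2$. For a left piece it gives
$-200\le f(v)<-199$, and for a right piece $199<f(v)\le200$. In these two cases
$\delta(\psi(v))=-40$. This proves (II).

On the core, $\psi$ takes values in $(-1,2)$, $(-61,31)$ and $(-31,61)$
respectively, and there $|\delta|\le36$. Under the additional assumption, $f(v)$
lies between $0$ and $1$, between $-60$ and $-40$, or between $40$ and $60$
respectively. So $f(v)$ is in the span and $\delta(\psi(v))=1$. This proves (III).
\end{proof}

\subsubsection*{Covers}

For a level $i\ge1$, let $i_0$ denote the largest multiple of $t$ smaller than $i$.

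\begin{definition}
A \emph{cover} of a task of level $i\ge1$ is a finite family of patches with levels
in $[i_0,i-1]$ that satisfies the following, where $I$, $U$ and $g$ belong to the
task.
\begin{enumerate}[(C1)]
\item Each patch $\varphi$ takes values in its span, has its span inside $I$ and
its domain inside $U$, and satisfies $|\varphi-g|\le3q^i$ on its domain.
\item Each anchor in $U_6$ is in the domain of some patch.
\item For each patch $\varphi$ and each $v\in U_6\cap\partial\,\dom(\varphi)$ there
is a patch $\varphi'$, defined at $v$, such that $\varphi'(v)>\varphi(v)$ and the
spans of $\varphi$ and $\varphi'$ intersect.
\end{enumerate}
The \emph{load} of the cover is the maximum, over all positions $x$, of the total
cost of the patches whose span contains $x$.
\end{definition}

\begin{lemma}\label{lem:glue}
Consider a cover of load at most $\lambda$, where $\lambda\ge1$. Let $\psi(v)$ be
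the largest value that a patch of the cover takes at $v$. Then $\psi$ is defined on
all of $U_6$, and there it is an arrangement of cost at most $\lambda$ with
$|\psi-g|\le3q^i$.
\end{lemma}

\begin{proof}
Suppose that $\psi$ is defined at $v\in U_6$, and let $\varphi$ attain the maximum
there. By (C3), $v$ is not on the boundary of $\dom(\varphi)$. So every neighbor
$u$ of $v$ is in $\dom(\varphi)$, and
$\psi(u)\ge\varphi(u)\ge\varphi(v)-\lambda=\psi(v)-\lambda$. If $v\to u$ is an arc,
then in the same way $\psi(u)\ge\psi(v)$.

The set $U_6$ is a union of connected fibers of $\pi_i$, and by (C2) $\psi$ is
defined at the anchor of each. Hence it is defined on all of $U_6$. The
inequalities above, applied at both ends of an edge, show that $\psi$ respects the
arcs of $G[U_6]$ and stretches its edges by at most $\lambda$. A vertex with
$\psi(v)=x$ gets this value from a patch whose span contains $x$, so there are at
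most $\lambda b$ such vertices. The last claim follows from (C1).
\end{proof}

To turn an arrangement of $U_6$ into a solution we \emph{trim} it. We compute a
smallest set $Z\subseteq U_6$ that meets every path from $U_{10}$ to
$V\setminus U_6$, and we fail if $|Z|>2b$. Otherwise we restrict the arrangement to
the set $D$ consisting of $Z$ and all vertices reachable from $U_{10}\setminus Z$
in $G-Z$. Then $U_{10}\subseteq D\subseteq U_6$ and $\partial D\subseteq Z$.
Trimming takes $O(b)$ augmenting path computations. It never fails for the task of
a piece. Indeed, $\partial X_8$ is a candidate for $Z$ by Lemma~\ref{lem:task}, and
$f$ maps $\partial X_8$ into the two endpoints of $I_8$.

\subsubsection*{Sketches}

We now make precise what it means to describe a piece with few digits.

\begin{definition}
A \emph{sketch} is a rooted forest in which each node has a level and is labeled
with a vertex of $G$. The children of a node of level $h$ have level $h-1$, and
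their labels are within distance $\Delta_h$ of its label. The sketch
\emph{describes} a piece of level $k$ with vertex set $X$ if every component of
$G[X]$ lies in the ball of radius $\Delta_k$ around the label of some node of level
$k$. A piece of level $k$ is \emph{simple} if it is described by a sketch that is a
single tree, has a root of level $H$, and has at most $H-k+b$ nodes.
\end{definition}

\subsection{The Decomposition}\label{sec:decomp}

Fix a simple piece $P$ of level $i\ge1$, with window $I$, vertex set $X$, width $w$
and rank $R$. The symbols $U$ and $g$ refer to its task, and $\sigma=\sigma_X$. For
an integer $k$, let $j(k)$ be the least $j\ge0$ such that $t/2^j$ divides $k$. Then
$j(i_0)=0$, while $j(k)\ge1$ for $i_0<k<i$.

We build a family of \emph{raw} pieces. At the start the vertices of $X_4$ are
\emph{active}. For $k=i-1,i-2,\dots,i_0$ we perform Step A and then Step B. Each
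step treats simultaneously all multiples $z$ of $r_k$ whose cell contains the value
of an active vertex. At the end of a step, all vertices in the cores of the pieces
it created become inactive.

\paragraph{Step A.}
A component $K$ of $G[X\cap V(\iv{-400}{400})]$ is \emph{live at $(k,z)$} if it
contains an active vertex whose value is in the cell. A live component is a
\begin{itemize}
\item \emph{left hair} if $\min f(K)=z-400r_k$ and $\max f(K)\le z+30r_k$, and a
\item \emph{right hair} if $\max f(K)=z+400r_k$ and $\min f(K)\ge z-30r_k$.
\end{itemize}
We \emph{keep} $s$ left hairs with the largest values of $\max f(K)$, or all of them
if there are at most $s$. We \emph{drop} the other left hairs. If any are dropped,
their vertices in $V(\iv{-200}{200})$ form a left piece at $(k,z)$. Right hairs are
treated in the same way, keeping those with the smallest $\min f(K)$, and they give
a right piece.

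\paragraph{Step B.}
If $\sigma(\iv{-10}{10})<2j(k)s$, we do nothing at $z$. Otherwise we divide the
components of $G[X\cap V(\iv{-10}{10})]$ into two classes, each with at least
$j(k)s$ components that cross $\iv{-10}{10}$. In each class we take the components
that contain an active vertex whose value is in the cell. If there are any, their
union forms a plain piece at $(k,z)$.

\medskip
Since $401r_{i-1}\le q^i$, every interval $\iv{-400}{400}$ used above lies in $I_3$.
So the components considered are also components of $G[V(\iv{-400}{400})]$ or
$G[V(\iv{-10}{10})]$, and the raw pieces are indeed pieces. As $G$ is connected, a
live component $K\ne V$ reaches an end of $\iv{-400}{400}$. Hence
\begin{equation}\label{eq:tri}
\text{every live component $K$ is a hair, equals $V$, or has }
f(K)\supseteq\iv{-30}{30}.
\end{equation}
Finally, since $j(i_0)=0$, no vertex is active after the last step.

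\subsection{Correctness}

We show that the pieces near a position have a short description, that their
patches form a cover, and that their ranks fall quickly.

\begin{lemma}\label{lem:sketch}
For every position $x$ there is a sketch with $O(b)$ nodes that describes all raw
pieces whose span contains $x$. Its roots have level $i-1$ and labels in $X_4$.
\end{lemma}

\begin{proof}
Let $J_k=[x-r_k,x+r_k]$. Let $\cK_k$ be the set of pairs $(z,K)$ such that
$|z-x|\le300r_k$, the component $K$ is live at $(k,z)$, and $K$ is a kept hair,
equals $V$, or has $f(K)\supseteq J_k$. By Lemma~\ref{lem:cross},
\begin{equation}\label{eq:count}
|\cK_k|\le601\,(\sigma(J_k)+2s+1).
\end{equation}

We first observe the following. Let $v$ be active after Step A of level $k$, with
$|f(v)-x|\le21r_k$. Let $z$ be such that $f(v)$ is in its cell, and let $K$ be the
live component at $(k,z)$ containing $v$. Then $(z,K)\in\cK_k$. Indeed, $K$ is not
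a dropped hair, as $v$ would then be in a core. Since $|z-x|\le22r_k$ we have
$J_k\subseteq\iv{-30}{30}$, and the observation follows from~\eqref{eq:tri}.

The sketch has a node of level $k$ for each $(z,K)\in\cK_k$. Its label is a vertex
$v$ witnessing that $K$ is live. If $k<i-1$, then $v$ is active after level $k+1$
and $|f(v)-x|\le301r_k\le r_{k+1}$. By the observation, $v$ lies in the component
of a member of $\cK_{k+1}$, and we make that member the parent. The two labels are
within distance $\Delta_{k+1}$.

Consider a raw piece at $(k,z)$ whose span contains $x$. If it is plain, each of
its components has a vertex in the cell to which the observation applies, and so
lies in the component of a member of $\cK_k$. If it is a left piece, then
$J_k\subseteq\iv{-301}{-1}$, while every left hair $K$ has
$f(K)\supseteq\iv{-400}{0}$. So all the dropped hairs appear in $\cK_k$. For a
right piece use $J_k\subseteq\iv{1}{301}$ and $f(K)\supseteq\iv{1}{400}$. Thus the
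sketch describes the piece.

It remains to count the nodes. Call a level $k$ \emph{busy} if
$\cK_k\ne\emptyset$. Fix $j\ge1$, and suppose that $k$ is the highest busy level
with $\sigma(J_k)\ge2js$. If $k>i_0$, let $h\ge i_0$ be the largest level below $k$
with $j(h)\le j$. Then $k-h\le\max\{1,t/2^j\}$. At level $h$, every $z$ with
$|z-x|\le2r_h$ has $\iv{-10}{10}\subseteq J_k$, so it passes the test of Step B by
Lemma~\ref{lem:cross}. Afterwards no vertex with value in $J_h$ is active, and
hence no level below $h$ is busy. So, whether or not $k>i_0$, at most $t/2^j+2$
busy levels satisfy $\sigma(J_k)\ge2js$. There are at most $t$ levels in all, and
$\sigma\le b$. Therefore
\[
\sum_{k\text{ busy}}\sigma(J_k)\le2st+\sum_{1\le j\le b/(2s)}2s\Big(\frac t{2^j}+2\Big)
\le4st+2b\le10b .
\]
By~\eqref{eq:count} and $t(2s+1)\le5b$, the sketch has at most $601\cdot15b$ nodes.
\end{proof}

\begin{lemma}\label{lem:split}
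The components of a raw piece can be partitioned so as to form $O(1)$ simple pieces
with the same frame.
\end{lemma}

\begin{proof}
Let the raw piece have level $k$, and apply Lemma~\ref{lem:sketch} to a position in
its span. The roots of that sketch have labels in $X$, so we can attach them to
nodes of level $i$ in a sketch witnessing that $P$ is simple. Keep only the nodes
of level $k$ and their ancestors. The resulting tree describes the raw piece and
has at most $H-i+O(b)$ nodes.

List the nodes in preorder. The first $H-k$ of them have levels $H,\dots,k+1$. Cut
the remaining $O(b)$ nodes into $O(1)$ consecutive blocks of at most $b$ nodes. An
ancestor of a node in a block is either in the block or is an ancestor of its first
node. So a block together with its ancestors is a tree with at most $H-k+b$ nodes.
Assign each component to a node of level $k$ whose ball contains it, and group the
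components by blocks.
\end{proof}

Let $\cQ$ be the family of simple pieces obtained by splitting every raw piece in
this way. Let $\cQ_x$ consist of those whose span contains $x$. Each level
contributes $O(1)$ pieces to $\cQ_x$, so $|\cQ_x|=O(t)$.

\begin{lemma}\label{lem:cover}
Choose any solution for each task of a piece in $\cQ$. The resulting patches form a
cover of the task of $P$.
\end{lemma}

\begin{proof}
The spans lie in $I_3$, and the domains lie in $X_3\subseteq U$. By
Lemmata~\ref{lem:task} and~\ref{lem:patch}(I), each patch takes values in its span
and has $|\varphi-g|\le41r_{i-1}+2q^i\le3q^i$. This is (C1). Every vertex of
$U_6\subseteq X_4$ starts active and ends inactive, so it lies in a core. This
gives (C2).

For (C3), let $Q\in\cQ$ have level $k$, margin $\mu$ and patch $\varphi$, and let
$v\in U_6\cap\partial\,\dom(\varphi)$. Choose $Q'\in\cQ$ from the step that made $v$
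inactive, with $v$ in its core. Let $Q'$ be at $(k',z')$ and have patch $\varphi'$.
By Lemma~\ref{lem:patch}(II) it suffices to prove one of the following.
\begin{enumerate}[(a)]
\item $\varphi'(v)\ge f(v)$, and $f(v)$ is in the span of $Q'$.
\item $|\varphi'(v)-f(v)|\le\mu$.
\end{enumerate}
In both cases $\varphi'(v)>\varphi(v)$. The two spans share $f(v)$ in case (a) and
$\varphi'(v)$ in case (b).

If $Q'$ is plain, then (a) holds by Lemma~\ref{lem:patch}(III). So assume that $Q'$
comes from a Step A.

Suppose first that this step is not earlier than the step of $Q$. Then $k'\le k$,
and $k'<k$ if $Q$ is plain. Hence $38r_{k'}\le\mu$, and (b) holds by
Lemma~\ref{lem:patch}(III).

Suppose now that it is earlier. Let $K$ be the component of $Q$ containing $v$ if
$Q$ is plain, and the dropped hair containing $v$ otherwise. In the first case
$k\le k'$, and in the second $k<k'$. So $f(K)$ has length at most $20r_{k'}$. The
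set $K$ contains a vertex $u$ that was active when the step of $Q$ began. Let $Y$ be
the core of the raw piece from which $Q'$ was split. Then $v\in Y$ and $u\notin Y$,
so the connected set $K$ meets $\partial Y$. If $Q'$ is a left piece, then $Y$
consists of all vertices of value at least $z'-60r_{k'}$ in some left hairs. All
neighbors of such vertices lie in the same hairs, so $f=z'-60r_{k'}$ on
$\partial Y$. If $Q'$ is a right piece, then likewise $f=z'+60r_{k'}$ on
$\partial Y$. Either way $|f(v)-z'|\ge40r_{k'}$, and (a) holds by
Lemma~\ref{lem:patch}(III).
\end{proof}

\begin{lemma}\label{lem:rank}
There is an absolute constant $C\ge2$ such that
$\sum_{Q\in\cQ_x}C^{\rk(Q)}\le\frac12C^R$ for every position $x$.
\end{lemma}

\begin{proof}
Consider first a plain piece of level $k$. If $k=i_0$, its rank is at most $R-1$,
because $\lceil i_0/t\rceil=\lceil i/t\rceil-1$. Otherwise, the other class in
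Step B has $j(k)s$ components that take every value in the window. So the piece has
width at most $w-j(k)s$ and rank at most $R-j(k)$. At most $2^j$ levels in
$[i_0,i-1]$ have $j(k)=j$.

Next let $k_1>k_2>\cdots$ be the levels at which $\cQ_x$ has a left or right piece,
and again put $J_k=[x-r_k,x+r_k]$. Consider such a piece at $(k_m,z)$, and let
$W=\iv{-400}{400}$. There are $s$ kept hairs of its type. They do not cross $W$, but
their images contain $J_{k_m}$, as we saw in the proof of Lemma~\ref{lem:sketch}.
So Lemma~\ref{lem:cross} gives $\sigma(J_{k_m})\ge\sigma(W)+s$. If $m>1$, then
$W\subseteq J_{k_{m-1}}$ and hence $\sigma(W)\ge\sigma(J_{k_{m-1}})$. By induction,
$\sigma(W)\ge(m-1)s$. The components that cross $W$ and the $s$ kept hairs are
disjoint from the piece, and each of them takes every value that the piece takes.
So the piece has width at most $w-ms$ and rank at most $R-m$.

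Each level contributes $O(1)$ pieces to $\cQ_x$. Hence for some absolute constant
$c\ge1$ the sum is at most $\sum_{j\ge1}c\,2^jC^{R-j}$. For $C=8c$ this is at most
$\frac12C^R$.
\end{proof}

\section{The Approximation Algorithm}

\subsection{Listing the Tasks}

Translating a task of level $k$ by a multiple of $r_k$ translates its solutions and
patches. We therefore store one solution for all translates of a task. In what
follows $M$ denotes a suitable quantity of the form $b^{O(bt)}q^{O(b)}$.

\begin{lemma}\label{lem:list}
Without knowing $f$, one can compute the following lists, in which every task has
$O(b)$ anchors.
\begin{enumerate}[(I)]
\item For each level $k$, a list $\mathcal T_k$ of at most $M|N_k|$ tasks of level
$k$ that contains a translate of the task of every simple piece of level $k$.
\item For a task $T$ of level $i\ge1$ with $O(b)$ anchors and a position $x$, a list
$\mathcal S(T,x)$ of at most $M$ sets. Each set consists of $O(t)$ tasks with levels
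in $[i_0,i-1]$ whose spans contain $x$. If $T$ is the task of a simple piece, then
the set of tasks of the pieces in the corresponding family $\cQ_x$ is on the list.
\end{enumerate}
\end{lemma}

\begin{proof}
For a sketch node of level $h$ with label $v$, call $\pi_h(v)$ its \emph{point}.
The points of a node of level $h$ and of its child are within distance $2\Delta_h$.
By Lemma~\ref{lem:net}, the point of the parent leaves $O(b^2q)$ choices for that
of the child, and the point of the child leaves $O(b^2)$ choices for that of the
parent.

If a sketch describes a piece of level $k$, then each anchor of its task is within
distance $2\Delta_k$ of the point of a node of level $k$. Suppose that we know the
frame and these points, and that there are $O(b)$ of them. Each of the $O(b)$
anchors then has $O(b^3)$ possibilities, and its value under $p$ has $O(1)$. So
there are $b^{O(b)}$ candidates for the task.

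For (I), choose the point of one node of level $k$, in $|N_k|$ ways. Choose the
points of its ancestors, in $b^{O(H)}\le b^{O(bt)}$ ways. Fewer than $b$ nodes
remain. For each of them, from the top down, choose a parent among at most $H+b$
nodes and then a point. This can be done in $(bq)^{O(b)}$ ways. Finally choose a
type and a candidate task with $z=0$.

For (II), use the sketch of Lemma~\ref{lem:sketch}, which describes all pieces of
$\cQ_x$. The labels of its roots are in $U$, so their points are within distance
$2q^i$ of an anchor of $T$. This leaves $O(b^2q)$ choices for each root. Hence
there are $(bq)^{O(b)}$ choices for the forest and all its points. There are $O(t)$
frames with level in $[i_0,i-1]$ whose span contains $x$. So the $O(t)$ tasks can
then be chosen in $b^{O(bt)}$ ways.
\end{proof}

The construction in (II) commutes with translating $T$ and $x$ by a multiple of
$r_i$.

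\subsection{Algorithm and Correctness}

We first describe the procedure \texttt{Sweep}, which looks for a cover of a task
$T$ of level $i\ge1$. It uses the stored solutions of tasks of lower level, and we
identify such a task with its stored patch. Let $x_1<\dots<x_m$ be the multiples of
$r_{i_0}$ in the window of $T$, so that $m=O(q^t)$. In a cover, all spans have
their endpoints among these positions. Hence the load is attained at some $x_a$,
and two spans intersect if and only if they share some $x_a$.

A \emph{state} at $x_a$ is a pair $(S,F)$. Here $S\in\mathcal S(T,x_a)$, and every
task in $S$ must have a stored patch that satisfies (C1). The \emph{demands} of $S$
are the anchors of $T$ in $U_6$ and the pairs $(\varphi,v)$ with $\varphi\in S$ and
$v\in U_6\cap\partial\,\dom(\varphi)$. A patch $\varphi'$ \emph{meets} an anchor if
it is defined there, and it meets $(\varphi,v)$ if it is defined at $v$ and
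$\varphi'(v)>\varphi(v)$. The set $F$ is a set of demands of $S$, and records those
met so far. There are $O(bt)$ demands, since every patch has at most $2b$ boundary
vertices.

A state $(S,F)$ at $x_a$ may be followed by $(S',F')$ at $x_{a+1}$ if
\begin{itemize}
\item among the tasks whose span contains both $x_a$ and $x_{a+1}$, the sets $S$
and $S'$ contain the same ones,
\item $F$ contains every demand $(\varphi,v)$ with $\varphi\in S\setminus S'$, and
\item $F'$ consists of the demands of $S'$ that are in $F$ or are met by a patch of
$S'$.
\end{itemize}
A \emph{run} is such a sequence of states at $x_1,\dots,x_m$, where in the first
state $F$ consists of the demands met by $S$, and in the last state $F$ contains
all demands of $S$.

A task that occurs in a run occurs at exactly those $x_a$ that lie in its span. So
the patches of a run form a cover, and its load is the largest total cost of a set
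$S$ in the run. Conversely, consider a cover by stored patches, and suppose that for
each $a$ the set of its tasks whose span contains $x_a$ is in $\mathcal S(T,x_a)$.
Then this cover arises from a run. \texttt{Sweep} finds a run of least load by
dynamic programming from left to right, or reports that there is none.

\begin{algorithm}[ht]
\KwIn{A connected mixed graph $G$ and integers $b$ and $t$.}
\KwOut{A layout of $G$, or failure.}
Compute the nets $N_k$ and the lists $\mathcal T_k$\;
\For{$k=0,1,\dots,H$ and every $T\in\mathcal T_k$}{
  \eIf{$k=0$}{
    Let $\psi$ be $g$ restricted to $U_6$, provided that this is an arrangement\;
  }{
    Let $\psi$ be the maximum, on $U_6$, of the cover found by
    \texttt{Sweep}$(T)$, if any\;
  }
  If $\psi$ exists and trimming succeeds, store the resulting solution for $T$\;
}
Take a cheapest stored patch of level $H$ with domain $V$, and fail if there is none\;
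\KwRet the layout obtained from it by Proposition~\ref{prop:bucket}\;
\caption{\texttt{PatchAlg}}
\end{algorithm}

\begin{lemma}\label{lem:correct}
\texttt{PatchAlg} returns a layout of bandwidth at most $2C^{4t}b$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:glue}, everything that is stored is a solution of its task. We
show by induction on the level that, for every simple piece $P$, a solution of its
task is stored and its patch has cost at most $C^{\rk(P)}$. Note that
$\rk(P)\ge1$, and recall that trimming succeeds for the task of a piece.

At level $0$ we have $g=f$ on $U$ by Lemma~\ref{lem:task}. So the stored solution
has cost $1$, and its patch has cost at most $2\le C^{\rk(P)}$.

Let $P$ have level $i\ge1$ and rank $R$, and let $\cQ$ be its decomposition. By
induction, the task of each $Q\in\cQ$ has a stored patch of cost at most
$C^{\rk(Q)}$. By Lemma~\ref{lem:cover} these patches form a cover, and by
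Lemma~\ref{lem:rank} its load is at most $\frac12C^R$. By
Lemma~\ref{lem:list}(II) it arises from a run. So \texttt{Sweep} finds a cover
whose load is no larger. By Lemma~\ref{lem:glue} the stored solution has cost at
most $\frac12C^R$, and its patch has cost at most $C^R$.

Finally, consider the plain frame of level $H$ with $z=0$. Since $q^H\ge n$, taking
$X=V$ gives a piece whose core is $V$. A sketch with one node describes it, so it
is simple. Its rank is at most $H/t+\lceil b/s\rceil\le2t$. By
Lemma~\ref{lem:patch}(I) its stored patch is an arrangement of $V$, and its cost is
at most $C^{2t}$. Now apply Proposition~\ref{prop:bucket}.
\end{proof}

\begin{lemma}\label{lem:time}
\texttt{PatchAlg} runs in time $b^{O(bt)}\,n^{1+O(b/t^2)}$.
\end{lemma}

\begin{proof}
Since $t\le b$ and $q^H\ge n$, factors polynomial in $b$, $H$, $q^t$ and $\log n$
are at most $M^{O(1)}$. We have $q\le10^4n^{1/H}$, so
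$|N_k|q^k\le q^H+2n\le2^{O(bt)}n$ for every level $k$.

The net $N_k$ is built greedily. A breadth first search to depth $2\Delta_k$ from
each of its points visits $O(b^2q^k)$ vertices, each of degree at most $2b$. These
searches give $\pi_k$ and all the sets of nearby net points used in
Lemma~\ref{lem:list}. After that, each entry of a list is produced in time
$M^{O(1)}$.

A listed task of level $k$ has $|U|=O(b^2q^k)$, and the same bound holds for the
domains of the patches of lower level. \texttt{Sweep} has $O(q^t)$ positions with
$2^{O(bt)}M$ states each. Testing a state or a transition takes time
$M^{O(1)}q^k$, and so do gluing and trimming. The total time is thus
\[
\sum_{k=0}^H M^{O(1)}|N_k|\,q^k=b^{O(bt)}q^{O(b)}\,n=b^{O(bt)}\,n^{1+O(b/t^2)}.\qedhere
\]
\end{proof}

\subsection{Consequences}\label{sec:cons}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Round $t$ down to a power of two, and run \texttt{PatchAlg} on each component of
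$G$. Suppose that on some component it exceeds the time bound of
Lemma~\ref{lem:time}, fails, or returns a layout of bandwidth more than
$2C^{4t}b$. Then the assumption that this component has bandwidth at most $b$ is
false, and we report that $\bw(G)>b$. Otherwise we concatenate the layouts.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:const} and~\ref{cor:fpt}]
Write the exponent in Theorem~\ref{thm:main} as $1+cb/t^2$ with $c\ge2$. For
Corollary~\ref{cor:const}, take $t=\lceil c/\sqrt\varepsilon\rceil$ and replace $b$
by $\max\{b,t\}$. The exponent is at most $1+\varepsilon b+c/t\le2+\varepsilon b$.
For Corollary~\ref{cor:fpt}, replace $b$ by $\max\{b,\lceil c/\varepsilon\rceil\}$
and take $t=\lceil\sqrt{cb/\varepsilon}\,\rceil\le b$.
\end{proof}

On undirected graphs, randomization removes the dependence of the running time on
$b$.

\begin{corollary}
There is a randomized algorithm, running in time polynomial in $n$ for all $b$,
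that given an undirected graph $G$ and an integer $b\ge\bw(G)$ finds with high
probability a layout of bandwidth $2^{O(\sqrt b)}$.
\end{corollary}

\begin{proof}
If $b\le\sqrt{\log n}$, then the running time in Corollary~\ref{cor:fpt} is
polynomial. Otherwise use the algorithm of Feige~\cite{Feige}. In randomized
polynomial time it finds a layout of bandwidth $(\log n)^{O(1)}\bw(G)$, which is
$b^{O(1)}$ in this case.
\end{proof}

\section{Concluding Remarks}

Losing a factor $2^{O(t)}$ in the bandwidth lowers the exponent of Saxe's algorithm
to $1+O(b/t^2)$, on all graphs and with arbitrary orientations of edges. The square
appears because two savings multiply. Gluing lets us work on a $1/t$ fraction of
the scales at a time. Separating parallel components lets us follow only $O(b/t)$
of them on average. We have made no attempt to optimize the constants, and we prove
no lower bound. The following questions are not answered here.

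\begin{itemize}
\item Is the exponent $b/t^2$ optimal, assuming that $k$-\textsc{Clique} has no
algorithm with exponent $o(k)$? This bears on the question of Dregi and
Lokshtanov~\cite{DL} whether a ratio polynomial in $b$ is achievable in
fixed-parameter time.
\item What is the smallest ratio that can be achieved with exponent
$(1-\varepsilon)b$ for some $\varepsilon>0$?
\item Can the factor $n^{1+\varepsilon}$ in Corollary~\ref{cor:fpt} be replaced by
$n$?
\end{itemize}

\end{document}
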